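# Polarization Nulls in the Direct Images of Kerr Black Holes with Synchronized Scalar Hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the polarized direct image of a thin equatorial disk in a stationary axisymmetric spacetime. Simulations of black holes with synchronized scalar hair have found a dephasing of the polarization angle relative to Kerr that does not follow the amount of hair, and a reversal of the polarization twist for vertical magnetic fields. We relate both effects to the nulls of the polarization and derive an exact formula for the net twist that requires no hidden symmetry. For a Keplerian disk with a vertical field we prove that a Kerr image has at most one null, for every spin and inclination. If the mass, angular momentum or quadrupole of a hairy black hole differs from that of a Kerr comparison, however slightly, the maximum dephasing over the disk is exactly $\pi/2$ at all sufficiently small inclinations. The number of nulls is more informative. Assuming the standard dilute and small-horizon limits of the hairy solutions, we show that they produce at least three and at least two nulls, respectively. No Kerr black hole with the same disk model can reproduce these images.

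## I. Introduction

The polarized images of M87* and Sgr A* have made the electric vector position angle (EVPA) a probe of strong gravity. Much of their phenomenology is captured by a synchrotron-emitting equatorial ring, a model introduced for Schwarzschild in [1] and extended to Kerr in [2].

Deliyski, Gyulchev, Doneva, Nedkova and Yazadjiev [3] applied this model to six numerical black holes with synchronized scalar hair. They compared each with a Kerr analog of the same ADM mass and horizon radius. The main difference was a dephasing of the EVPA, which was largest for the two least scalarized solutions and reached $\pi/2$ only for a vertical magnetic field. The same field reversed the twist of the polarization at high inclination. The indirect images were subsequently computed in [4].

For a vertical field there is a point of the disk from which the observed photon leaves along the field, and where the polarization vanishes. This critical point, and the winding of the polarization angle around it, are known from studies of Kerr disks [5,6] and from analytic treatments in flat and Schwarzschild spacetimes [7–9]. Gelles et al. [2] related it to the Stokes $Q$–$U$ loops in Kerr. They identified a radius-dependent critical inclination and argued that it is unique for each ring. To our knowledge, there has been no proof of how many such points a Kerr image can contain, and their number has not been used to test the metric.

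In this work we obtain four results.

1. In any stationary, axisymmetric and reflection-symmetric geometry of the form (1) below, the net twist is determined by one ray per radius (Theorem 1).
2. In Kerr the critical inclination decreases strictly with radius for every spin, so there is at most one null (Theorem 2).
3. The maximum dephasing saturates at $\pi/2$ for arbitrarily small deviations from Kerr (Theorem 3). In the dilute limit we find it in closed form on each ring.
4. Strongly scalarized solutions have several nulls (Theorem 4). Unlike the dephasing, this signature does not depend on the choice of a Kerr analog.

Theorems 1–3 hold in full general relativity. Theorem 4 and the closed-form dephasing rest on descriptions of two limits of the hairy family, which we state explicitly and do not prove.

Section II describes the spacetimes and Section III the emission model. Section IV derives the twist formula, Section V applies it to the direct images, and Section VI concludes. Two calculations are placed in appendices.

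## II. Kerr black holes with synchronized scalar hair

The solutions of [10,11] contain a complex scalar field of mass $\mu$ whose phase corotates with the horizon. We take the fundamental family with azimuthal number one and set $G=c=1$. The metric is

$$
ds^2=-\mathcal N e^{2F_0}dt^2+e^{2F_1}\Big(\frac{dr^2}{\mathcal N}+r^2d\theta^2\Big)+e^{2F_2}r^2\sin^2\theta\,(d\phi-W dt)^2 , \tag{1}
$$

where $\mathcal N=1-r_H/r$ and the other functions depend on $r$ and $\theta$. It is asymptotically flat and symmetric under $\theta\to\pi-\theta$.

The mass and angular momentum split as $M=M_{\rm BH}+M_\psi$ and $J=J_{\rm BH}+J_\psi$, and the normalized charge is $q=J_\psi/J$. The scalar field decays exponentially, so the far field has a vacuum multipole expansion. We denote its mass quadrupole by $M_2$. For Kerr, $M_2=-J^2/M$.

Two limits of the family will be needed in Sections V D and V E. In the first the cloud is Newtonian, and in the second the solution approaches a boson star [11,12]. We assume them in the following form.

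**(D) Dilute limit.** Let $\epsilon=\mu M_\psi\to0$ at fixed $\delta=M_{\rm BH}/M_\psi$, and measure lengths in units of $M_\psi/\epsilon^2$. Then

$$
ds^2=-(1+2\epsilon^2U)dt^2+(1-2\epsilon^2U)d\mathbf x^2,\qquad U=-\frac{\delta}{|\mathbf x|}+U_\delta . \tag{2}
$$

The errors are $O(\epsilon^4)$ in $g_{tt}$ and $O(\epsilon^3)$ in the other components. These bounds hold with two derivatives away from the hole, with the usual fall-off at infinity. Here $U_\delta$ is the potential of a Schrödinger–Poisson cloud of unit mass, whose density is even in $z$ and decreases with $|z|$. As $\delta\to0$, $U_\delta$ converges in $C^2$ to the potential $U_0$ of the Newtonian rotating boson star.

**(S) Small-horizon limit.** A family $g_m$ approaches a regular boson star $g_*$ of any compactness as $m\to0$. Use Cartesian coordinates centered on the hole, with $g_*$ Minkowskian at the origin. We assume that:

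1. after rescaling the coordinates by $m$, the metric converges locally in $C^2$ to the exterior Schwarzschild metric of unit mass, in isotropic coordinates;
2. $|\partial^j(g_m-g_*)|\le Cm/|\mathbf x|^{j+1}$ for $j\le2$ and $|\mathbf x|\ge Cm$, with a fixed constant $C$.

## III. Modeling polarized synchrotron emission

We use the model of [1–3]. The emitters move axisymmetrically in the equatorial plane with four-velocity $u$. Their rest frame has a right-handed triad $(e_r,e_\phi,e_z)$, with $e_z$ normal to the plane. The magnetic field has unit direction $\mathbf b(r)$ in this frame, and we choose its irrelevant sign so that $b_z\ge0$. A photon emitted in the direction $\mathbf n$ has polarization

$$
\mathbf f=\mathbf n\times\mathbf b , \tag{3}
$$

which is then parallel transported. By a *Keplerian disk* we mean the set of all stable circular geodesics with $\Omega=d\phi/dt>0$.

The observer is at infinity, at inclination $0<i<\pi/2$. For a photon put $\lambda=-k_\phi/k_t$ and $p_j=-k_j/k_t$ for $j=r,\theta$. Its screen coordinates are

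$$
x=-\lambda/\sin i,\qquad y=p_\theta\big|_{r\to\infty}. \tag{4}
$$

The screen axes and the direction of propagation form a right-handed triad.

The direct image $\mathcal D$ consists of the screen points whose backward ray first meets the equatorial plane at an interior point of the disk. By reflection symmetry, a ray tangent to this plane stays in it. The intersection is therefore transverse, and the observed vector $(f_x,f_y)$ is smooth on $\mathcal D$.

We call its zeros *nulls*. Elsewhere let $\chi$ be its angle with the $x$-axis, which is the EVPA up to a constant. The net twist along a counterclockwise simple closed curve $\Gamma$ is the integer

$$
w(\Gamma)=\frac1{2\pi}\oint_\Gamma d\chi . \tag{5}
$$

The *index* of an isolated null is the twist along a small circle around it. Nulls, indices and twists are unchanged by a positive emissivity profile, or by a continuous foreground Faraday rotation.

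## IV. Ray geometry and the net twist

Suppose $b_z>0$. At each radius consider the *aligned ray*, with initial momentum

$$
k=u+b . \tag{6}
$$

We call it direct if it reaches infinity in the upper hemisphere without crossing the equatorial plane. In that case we denote its final polar angle by $i_c(r)$.

**Theorem 1.**

(a) If $b_z=0$, the direct image has no nulls. If $b_z>0$, its nulls correspond one-to-one to the radii at which $i_c(r)=i$.

(b) A null with $i_c'(r)\ne0$ is nondegenerate and has index $\operatorname{sgn}i_c'(r)$.

(c) Suppose that at large radii the flow comes to rest and the components of $\mathbf b$ tend to constants, with tilt $\vartheta_b\neq i$ from the vertical. Let $\Gamma$ avoid the nulls, and let $\Gamma$ and its exterior lie in $\mathcal D$. If all nulls outside $\Gamma$ have $i_c'\neq0$, then

$$
w(\Gamma)=H(\vartheta_b-i)-\sum_{\text{nulls outside }\Gamma}\operatorname{sgn}i_c'(r), \tag{7}
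$$

where $H$ is the step function.

*Proof.* (a) Transport preserves $|\mathbf f|$, so a null requires $\mathbf n=\pm\mathbf b$. Direct rays have $n_z>0$. This excludes nulls when $b_z=0$ and otherwise leaves $\mathbf n=\mathbf b$. If $i_c(r)=i$, exactly one rotation about the axis carries the aligned ray to the observer. Different radii give different screen points, because a screen point determines its emission point.

(b) Label upward rays, modulo the symmetries, by their initial data $(r,p_r,\lambda)$. Those that escape can also be labeled by their final data $(\theta,p_\theta,\lambda)$. At fixed $\lambda$ the geodesic flow preserves $dr\wedge dp_r+d\theta\wedge dp_\theta$. This form restricts to $dr\wedge dp_r$ on the equatorial plane, and to $d\theta\wedge dp_\theta$ on a distant sphere. Hence

$$
dr\wedge dp_r\wedge d\lambda=d\theta\wedge dp_\theta\wedge d\lambda , \tag{8}
$$

with initial data on the left and final data on the right.

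Let $p_r^*(r)$ and $\lambda^*(r)$ be the values on the aligned ray, and put $Z_1=p_r-p_r^*(r)$ and $Z_2=\lambda-\lambda^*(r)$. The left side of (8) equals $dr\wedge dZ_1\wedge dZ_2$. On $Z_1=Z_2=0$ the final angle is $\theta=i_c(r)$, and therefore

$$
d\theta\wedge dZ_1\wedge dZ_2=i_c'\,dr\wedge dZ_1\wedge dZ_2=i_c'\,d\theta\wedge dp_\theta\wedge d\lambda .
$$

Restricting to $\theta=i$ and using (4), we obtain at a null

$$
\frac{\partial(Z_1,Z_2)}{\partial(x,y)}=i_c'(r)\sin i . \tag{9}
$$

It remains to pass from $(Z_1,Z_2)$ to $(f_x,f_y)$. At fixed $r$, the components $(-k_t,k_r,k_\phi)$ are obtained from $(1,n_r,n_\phi)$ by a linear map $\Lambda$ of positive determinant. The map $(n_r,n_\phi)\mapsto(p_r,\lambda)$ then has Jacobian $\det\Lambda/(-k_t)^3$, which is positive for an escaping ray.

To first order, $(Z_1,Z_2)$ are thus positively oriented linear coordinates for $\mathbf n-\mathbf b$ in the plane normal to $\mathbf b$. The vector $\mathbf f=(\mathbf n-\mathbf b)\times\mathbf b$ is a quarter turn of $\mathbf n-\mathbf b$ in that plane. Parallel transport is an orientation-preserving isometry from that plane to the screen. The Jacobian of $(f_x,f_y)$ consequently has the sign of (9).

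(c) On a large circle, lensing and aberration tend to zero uniformly. There $(f_x,f_y)$ is a quarter turn of the projection of $\mathbf b$ on the screen. This projection traverses counterclockwise an ellipse with center $(0,\cos\vartheta_b\sin i)$ and semiaxes $\sin\vartheta_b$ and $\sin\vartheta_b\cos i$. The ellipse encloses the origin exactly when $i<\vartheta_b$, so the large circle has twist $H(\vartheta_b-i)$. This twist exceeds $w(\Gamma)$ by the sum of the indices between the two curves, which gives (7). ∎

Suppose in addition that $\Gamma$ is the image of a ring $r_0$, that its exterior is the image of $r>r_0$, and that the aligned rays from $r\ge r_0$ are direct. Since $i_c(\infty)=\vartheta_b$, the sum in (7) telescopes:

$$
w(\Gamma)=\begin{cases}1,& i<i_c(r_0),\\ 0,& i>i_c(r_0).\end{cases} \tag{10}
$$

When $w=0$, the angle $\chi$ returns to its starting value, so the twist must reverse somewhere unless $\chi$ is constant. One geodesic therefore gives the inclination beyond which reversal is unavoidable, and no polarization transport needs to be integrated.

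## V. Polarized direct images

### A. Equatorial magnetic fields

For $b_z=0$, Theorem 1 gives $w(\Gamma)=1$ on every admissible curve, at every inclination and for any amount of hair. The polarization always completes one full turn. The dephasing between two such images has a single-valued continuous branch, so nothing forces it to be large. This accounts for the contrast between equatorial and vertical fields in [3]. Local backward turns within the full turn are not excluded.

From now on the disk is Keplerian and $\mathbf b=e_z$. This is the direction that a field of dipolar parity has in the midplane.

### B. Vertical magnetic fields around Kerr black holes

In this subsection $r$ is the Boyer–Lindquist radius, $M=1$ and $|a|\le1$. Negative $a$ describes a retrograde disk. Let $E$ and $L$ be the specific energy and angular momentum of the orbit [13], and define

$$
\alpha=\frac ar,\qquad d=\frac{\Delta(r)}{r^2}=1-\frac2r+\alpha^2,\qquad A=1+\frac{L^2-a^2E^2}{r^2}. \tag{11}
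$$

The photon $k=u+e_z$ has the same $E$ and $L$ as the emitter, and its Carter constant is $r^2$. Its radial potential, as a function of the running radius $\tilde r$, is

$$
\begin{aligned}
R(\tilde r)&=[E(\tilde r^2+a^2)-aL]^2-\Delta(\tilde r)\,[r^2+(L-aE)^2]\\
&=R_{\rm orb}(\tilde r)+\Delta(\tilde r)(\tilde r^2-r^2).
\end{aligned} \tag{12}
$$

Here $R_{\rm orb}$ is the radial potential of the emitter, which has a double zero at $r$. Thus $R(r)=0$ and $R'(r)=2r\Delta(r)$.

Put $s=r/\tilde r$ and $\xi=\cos\theta$, and let $\tau$ be $r$ times the Mino time. The geodesic equations become

$$
\Big(\frac{ds}{d\tau}\Big)^2=\frac{s^4R(r/s)}{r^4}\equiv(1-s)P(s),\qquad
\Big(\frac{d\xi}{d\tau}\Big)^2=1-A\xi^2-\alpha^2E^2\xi^4 . \tag{13}
$$

The quartic $(1-s)P$ has constant term $E^2$, no linear term, quadratic coefficient $-A$ and leading coefficient $-\alpha^2$. Hence $P=E^2+E^2s+(E^2-A)s^2+\alpha^2s^3$. The value of $R'(r)$ gives $P(1)=2d$, and so

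$$
A=3E^2+\alpha^2-2d,\qquad P(s)=E^2(1-s)(1+2s)+2d\,s^2-\alpha^2s^2(1-s). \tag{14}
$$

Appendix A proves that on all stable orbits, with primes denoting $d/dr$,

$$
E^2\ge\tfrac13,\qquad (E^2)'\ge0,\qquad d'>0,\qquad A'<0,\qquad(\alpha^2E^2)'\le0 . \tag{15}
$$

The first inequality and $\alpha^2\le1$ give $E^2(1+2s)\ge\alpha^2s^2$, so $P>0$ on $[0,1]$. Every aligned ray therefore escapes.

To solve the angular equation define

$$
\omega_+^2=\sqrt{A^2+4\alpha^2E^2},\qquad \omega_-^2=\tfrac12\,(A+\omega_+^2),\qquad \omega(\psi)^2=\omega_-^2\cos^2\psi+\omega_+^2\sin^2\psi . \tag{16}
$$

The substitution $\xi=\sin\psi/\omega_-$ gives $d\psi/d\tau=\omega(\psi)$. The final phase $\Psi(r)$ is thus fixed by

$$
\int_0^{\Psi}\frac{d\psi}{\omega(\psi)}=\int_0^1\frac{ds}{\sqrt{(1-s)P(s)}} . \tag{17}
$$

The ray is direct exactly when $\Psi<\pi$, and then

$$
\cos i_c=\frac{\sin\Psi}{\omega_-}. \tag{18}
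$$

**Theorem 2.** For every $|a|\le M$, the stable orbits with a direct aligned ray form an interval extending to infinity. On this interval $i_c'<0$, and $i_c$ decreases from a value $i_{\max}(a)\le\pi/2$ to zero. The direct image has exactly one null, of index $-1$, if $i<i_{\max}$, and no null if $i>i_{\max}$.

*Proof.* By (14) and (15), $P(s)$ is nondecreasing in $r$ for each $s\in[0,1]$. The right side of (17) is therefore nonincreasing.

Since $A'<0$ and $A\to1$ at infinity, we have $A>1$. Equations (15) and (16) then give $\omega_\pm'<0$, so the integrand on the left of (17) increases strictly with $r$. Differentiating (17) yields $\Psi'<0$.

As $r\to\infty$ we have $P\to1+s$ and $\omega\to1$, hence $\Psi\to\pi/2$ and $i_c\to0$. It follows that $\Psi>\pi/2$ everywhere, and that the set $\{\Psi<\pi\}$ is an interval extending to infinity. On it $\sin\Psi>0$ and $\cos\Psi<0$, so

$$
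(\cos i_c)'=-\frac{\omega_-'}{\omega_-^2}\sin\Psi+\frac{\Psi'}{\omega_-}\cos\Psi>0 .
$$

The statements about nulls follow from Theorem 1. ∎

In Kerr, an admissible curve therefore has $w=1$ if the null lies outside it, and $w=0$ otherwise. Once an outward sequence of nested curves has lost its net twist, it never regains it. For a prograde disk the null has $x<0$ because $L>0$, and $y>0$ because the ray has passed its polar turning point. It lies in the upper left quadrant, where [3] observed the reversal.

### C. Maximum EVPA deviations

The dephasing $\Delta\mathrm{EVPA}$ between two images is $\chi_1-\chi_2$ modulo $\pi$. If their twists along a curve differ, a continuous branch of $\chi_1-\chi_2$ changes by a nonzero multiple of $2\pi$ around it. Hence

$$
w_1(\Gamma)\ne w_2(\Gamma)\quad\Longrightarrow\quad\Delta\mathrm{EVPA}\text{ takes every value in }(-\tfrac\pi2,\tfrac\pi2]\text{ on }\Gamma . \tag{19}
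$$

**Theorem 3.** Consider a hairy black hole with moments $(M,J,M_2)$, and any Kerr black hole whose three moments are not all equal to these. For every sufficiently small inclination, the hairy image has a null at which the Kerr polarization is nonzero. The dephasing takes every value in every neighborhood of that null. In particular, $\max|\Delta\mathrm{EVPA}|=\pi/2$.

*Proof.* Put $\sigma=\sin i$. Appendix B shows that for small $\sigma$ there is a nondegenerate null in the far zone, with

$$
x=x_K(M,J;\sigma)+\frac{3\,(M_2+J^2/M)}{2M^2}\,\sigma^2+O(\sigma^3). \tag{20}
$$

The first term is the position given by the Kerr formulas,

$$
x_K(M,J;\sigma)=-\frac{M}{\sigma^2}-5M+\frac{6J}{M}\,\sigma+O(\sigma^2). \tag{21}
$$

If the masses differ, the two nulls are separated at order $\sigma^{-2}$. If the masses agree and the angular momenta differ, they are separated at order $\sigma$. If both agree, the terms $x_K$ are identical and the separation is of order $\sigma^2$.

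In each case the two positions differ for all small $\sigma$. By Theorem 2, the Kerr image has no other null. On any small circle around the hairy null, the two twists are therefore $-1$ and $0$, and (19) applies. ∎

The hypothesis holds for all six models of [3]. Their values of $J/M^2$ lie between $0.85$ and $0.97$ for models I–V, whose analogs have spins above $0.99$. Model VI has $J/M^2=1.23$, and its analog has spin $0.88$.

The theorem involves neither $q$ nor the size of the mismatch. Weak hair brings the two nulls close together, but the maximum dephasing over the disk remains $\pi/2$. This maximum cannot measure the amount of hair.

### D. Physical origin of the EVPA dephasing

In the dilute limit (D) we can find the dephasing on each ring. Let $\varpi$ be the cylindrical radius, and define the rotation curve by $V^2=\varpi\,\partial_\varpi U|_{z=0}$. The orbital speed is $\epsilon V+O(\epsilon^3)$. We take $\sin i=\epsilon\bar\sigma$.

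Deflection and polarization transport are both $O(\epsilon^2)$. The screen point with polar coordinates $(\varpi,\varphi)$ is therefore emitted, to leading order, at the same position in the disk. Aberration gives the horizontal part of $\mathbf n$ as $\epsilon(V\sin\varphi,\,-\bar\sigma-V\cos\varphi)$. Equation (3) then yields

$$
f_x+\mathrm if_y=-\epsilon\,(\bar\sigma+Ve^{\mathrm i\varphi})+O(\epsilon^2),\qquad i_c=\epsilon V+O(\epsilon^2). \tag{22}
$$

The expansion of $i_c$ also holds with one radial derivative. At leading order this is the flat-space aberration pattern studied in [7–9], with a general rotation curve. Its twist rate is

$$
\frac{d\chi}{d\varphi}=\frac{V(V+\bar\sigma\cos\varphi)}{|\bar\sigma+Ve^{\mathrm i\varphi}|^2}.
$$

In this limit the criterion (10) is also necessary for reversal: the twist reverses if and only if $V<\bar\sigma$.

Any Kerr black hole of the same ADM mass has $V_K^2=(1+\delta)/\varpi$. The dephasing is the argument of $(\bar\sigma+V\zeta)/(\bar\sigma+V_K\zeta)$ with $|\zeta|=1$. For $V,V_K\ne\bar\sigma$, this Möbius map sends the unit circle to a circle centered on the real axis, with intercepts

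$$
z_\pm=\frac{\bar\sigma\pm V}{\bar\sigma\pm V_K}.
$$

If $z_+z_->0$, the largest argument has sine $|z_+-z_-|/(z_++z_-)$. If $z_+z_-<0$, the circle encloses the origin and the dephasing reaches $\pi/2$. Both cases are contained in

$$
\sin\Big(\max_\varphi|\Delta\mathrm{EVPA}|\Big)\;\longrightarrow\;\min\left\{1,\ \frac{\bar\sigma\,|V-V_K|}{|\bar\sigma^2-VV_K|}\right\}\qquad(\epsilon\to0). \tag{23}
$$

The hair enters only through $V^2/V_K^2$, the effective fraction of the total mass felt at the ring. This fraction tends to $1$ outside the cloud and to $M_{\rm BH}/M$ deep inside the hole of the torus.

By contrast, $J_\psi=M_\psi^2/\epsilon$ and $J_{\rm BH}=O(M_{\rm BH}^2)$, so $q\to1$ for every fixed $\delta$. Solutions with the same limiting $q$ thus give any dephasing between $0$ and $\pi/2$, depending on the ring and the inclination.

Equation (23) gives a quantitative form to the suggestion in [3] that the position of the emitter relative to the torus is decisive. It also shows that in this limit the cause is aberration at the source. Frame dragging and transport enter only at higher order.

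### E. Multiple nulls around strongly scalarized black holes

For a boson star, let $\Theta(\vartheta)$ be the final polar angle of a ray leaving the center at an angle $\vartheta$ from the axis. We call the star *generic* if $\Theta$ does not vanish identically on any interval $[0,\vartheta_1]$. This excludes only a perfect collimator.

**Theorem 4.**

(a) Assume (D). For almost every sufficiently small $\bar\sigma$, if first $\delta$ and then $\epsilon$ are taken sufficiently small, the direct image has at least three nulls. In order of increasing emission radius, three of them have indices $-1,+1,-1$.

(b) Assume (S) with a generic boson star. For every sufficiently small inclination, the direct image has at least two nulls once $m$ is sufficiently small.

Neither image can be produced by a Kerr black hole of any mass, spin or inclination with a Keplerian disk and a vertical field.

*Proof.* (a) Write $V^2=\delta/\varpi+Y_\delta$, with $Y_\delta=\varpi\,\partial_\varpi U_\delta|_{z=0}$. Regularity at the center gives $Y_\delta=O(\varpi^2)$ and $Y_\delta'=O(\varpi)$, uniformly in small $\delta$. At infinity $Y_0\sim1/\varpi$. Choose $\varpi_*$ so that for $\varpi\ge\varpi_*$,

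$$
Y_0>0,\qquad Y_0'<0,\qquad(\varpi^2Y_0)'>0 .
$$

Let $\bar\sigma^2\in(0,Y_0(\varpi_*))$ be a regular value of $Y_0$. Almost every value is regular, by Sard's theorem.

The equation $Y_0=\bar\sigma^2$ has a smallest root, at which $Y_0'>0$. It also has a root beyond $\varpi_*$, at which $Y_0'<0$. Both persist as simple roots of $V^2=\bar\sigma^2$ for small $\delta$. A third simple root lies at $\varpi=\delta/\bar\sigma^2+O(\delta^3)$, where the point mass dominates and $V'<0$.

All three orbits satisfy the radial stability condition $(\varpi^2V^2)'>0$. For the middle one this follows from $V'>0$, for the outer one from the choice of $\varpi_*$, and for the inner one from the dominance of the point mass.

They are also vertically stable. Since the density decreases with $|z|$, the function $\partial_zU_\delta$ is superharmonic in $z>0$. It vanishes on the plane and at infinity, so it is nonnegative, and $\partial_z^2U_\delta\ge0$ on the plane. The point mass adds $\delta/\varpi^3>0$.

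For small $\epsilon$ these orbits remain stable, and by (22) the three roots persist as simple roots of $i_c=i$. Theorem 1 gives the nulls and their indices.

(b) The axial ray of the star escapes. Rays from the center with small $\vartheta$ are therefore direct, and $\Theta$ is continuous near $0$ with $\Theta(0)=0$.

Let $i_S(\hat r)$ be the critical inclination for Schwarzschild of unit mass. Consider the aligned ray from the orbit of $g_m$ corresponding to a large, fixed Schwarzschild radius $\hat r$. By the first condition in (S), it reaches $|\mathbf x|=Km$ at an angle $i_S(\hat r)+O(1/K)+o(1)$ from the axis.

Beyond this point the connections of $g_m$ and $g_*$ differ by $O(m/|\mathbf x|^2)$. Along an outgoing ray close to the axis, this difference integrates to $O(1/K)$. Grönwall's inequality, with $m\to0$ and then $K\to\infty$, gives

$$
i_c\longrightarrow\Theta\big(i_S(\hat r)\big), \tag{24}
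$$

uniformly on compact intervals of large $\hat r$.

By genericity there is a small $\vartheta_1$ with $\Theta(\vartheta_1)>0$. For $0<i<\Theta(\vartheta_1)$, choose $0<\vartheta_0<\vartheta_1$ with $\Theta(\vartheta_0)<i$. By Theorem 2, both angles are values of $i_S$ at radii $\hat r>6$. The orbits between these radii remain stable for small $m$. Equation (24) and the intermediate value theorem give a null at a radius of order $m$.

For small $i$ the star also has the nondegenerate far-zone null of Appendix B. It persists by the second condition in (S), and its radius stays bounded away from zero as $m\to0$. The two nulls are therefore distinct.

The last assertion is Theorem 2. ∎

The pair of nulls added in case (a) is created where the rotation curve begins to rise. Outside the middle null and inside the outer one, rings with $V>\bar\sigma$ have regained the net twist that smaller rings had lost. Theorem 2 forbids this in Kerr.

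### F. Comparison with the numerical images

Equation (17) gives the elementary bounds

$$
\frac{2\omega_-}{\sqrt{\max P}}\le\Psi\le\frac{2\omega_+}{\sqrt{\min P}},
$$

with the extrema taken over $0\le s\le1$. We apply them to the Kerr analogs of models V and VI of [3], whose innermost stable circular orbit has radius $r_{\rm ISCO}$.

| Analog | $a/M$ | Ring | $r/M$ | $\omega_-$ | Bound on $\Psi$ | Critical inclination |
|---|---|---|---|---|---|---|
| V | 0.9935 | $\frac32r_{\rm ISCO}$ | 2.069 | 1.283 | $\Psi>2.99$ | above $83^\circ$, or ray not direct |
| VI | 0.8833 | $r_{\rm ISCO}$ | 2.430 | 1.321 | $\Psi>2.83$ | above $76^\circ$, or ray not direct |
| VI | 0.8833 | $\frac32r_{\rm ISCO}$ | 3.645 | 1.183 | $2.30<\Psi<2.72$ | between $50^\circ$ and $70^\circ$ |

At $i=70^\circ$, Theorem 2 places the Kerr null outside both rings for model V, and between the two rings for model VI. Reference [3] reports a reversed twist on the image of the inner ring for exactly these two hairy models.

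If that reversal corresponds to $w=0$ on both curves, (19) forces a dephasing of $\pi/2$ on both curves of model V and on the inner curve of model VI. It forces nothing on the outer curve of model VI, where both twists vanish. The reported maxima are $\pi/2$, $\pi/2$, $\pi/2$ and $0.27\pi$.

This explains why the dephasing on the last curve falls from $0.49\pi$ at $45^\circ$ to $0.27\pi$ at $70^\circ$: the Kerr null crosses that curve between the two inclinations. The comparison is a consistency check, since we have not located the nulls of the numerical metrics.

## VI. Conclusion

The net twist of a direct polarized image is determined by the rays emitted along the magnetic field. For equatorial fields it is always one full turn. For vertical fields it changes at the nulls, with a sign given by the slope of the critical inclination.

In Kerr that slope is negative for every spin and every stable orbit with a direct aligned ray, so there is at most one null. A mismatch in mass, angular momentum or quadrupole displaces this null at small inclinations and produces the largest possible dephasing. A large dephasing is therefore not evidence of a large amount of hair.

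A second null is qualitative evidence against the Kerr model. It cannot be removed by refitting the mass, spin, inclination or emissivity, or by a continuous Faraday screen. We have shown that additional nulls occur in two limits of the hairy family, under assumptions (D) and (S). We do not claim that the six models of [3] lie in these limits. Whether they have additional nulls can now be decided by integrating one geodesic per radius.

The test has restrictions. It assumes a resolved direct image, a Keplerian flow and a vertical field, and it counts all stable parts of the disk. A tilted field or a different flow changes $i_c$ and may create additional nulls in Kerr. Theorem 1 remains valid in those cases and gives the means to examine them.

## Appendix A: Inequalities for Keplerian orbits

Set $M=1$, $v=r^{-1/2}\in(0,1)$ and $c=1-av\ge1-v$. The circular-orbit formulas [13] are

$$
E=\frac{1-2v^2+av^3}{\sqrt D},\qquad \frac Lr=\frac{v\,(1-2av^3+a^2v^4)}{\sqrt D},\qquad D=1-3v^2+2av^3>0 . \tag{A1}
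$$

Differentiation gives

$$
\frac{dE}{dr}=\frac{1-6v^2+8av^3-3a^2v^4}{2r^2D^{3/2}},
$$

and stability means that the numerator is nonnegative.

Put $X=v^2c^2/D$. We have $D=1-v^2-2v^2c$. The numerator of $E$ is $D+v^2c$, and that of $dE/dr$ is $D-3v^2c^2$. Therefore

$$
E^2=1-v^2+v^2X,\qquad h\equiv r^2(E^2)'=\Big(1+\frac Xc\Big)(1-3X). \tag{A2}
$$

Stability is the condition $X\le1/3$, and it gives $(E^2)'\ge0$.

The expression $(1+2v)c^2-D=(1+2v)c^2+2v^2c-1+v^2$ increases with $c>0$ and vanishes at $c=1-v$. Hence

$$
X\ge X_0\equiv\frac{v^2}{1+2v}\ge\frac{v^2}{3}.
$$

It follows that $E^2\ge1-v^2+v^4/3\ge1/3$.

Next, $h\le G(X)\equiv\big(1+\frac{X}{1-v}\big)(1-3X)$. For $X\ge X_0$,

$$
(1-v)\frac{dG}{dX}=3v-2-6X\le3v-2-2v^2<0 .
$$

Consequently

$$
h\le G(X_0)=1-\frac{v^2(2+3v)}{(1+2v)^2}\le1-\frac59v^2 . \tag{A3}
$$

The last step uses $9(2+3v)-5(1+2v)^2=(1-v)(13+20v)\ge0$.

By (14), $A=3E^2-2+4v^2-\alpha^2$. Since $\alpha^2\le v^4$, equation (A3) gives

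$$
rA'=3v^2h-4v^2+2\alpha^2\le-v^2\Big(1-\frac{v^2}{3}\Big)<0 .
$$

Similarly,

$$
r\Big(\ln\frac{E^2}{r^2}\Big)'=\frac{v^2h}{E^2}-2\le3v^2\Big(1-\frac59v^2\Big)-2\le\frac{27}{20}-2<0 ,
$$

so $(\alpha^2E^2)'\le0$. Finally, $d'=2(r-a^2)/r^3>0$. This proves (15).

## Appendix B: The far-zone null

We first treat Kerr with $M=1$. The large-$r$ formulas are valid for any value of $a=J$. From (A1),

$$
\lambda=\frac LE=\frac1v\big[1+2v^2-3av^3+O(v^4)\big],\qquad
\frac{L^2}{r^2}=v^2\big[1+3v^2-6av^3+O(v^4)\big]. \tag{B1}
$$

Equations (11) and (16) imply $\omega_-^2=1+L^2/r^2-\alpha^2E^2(1-\omega_-^{-2})$. Hence

$$
1-\omega_-^{-2}=v^2\big[1+2v^2-6av^3+O(v^4)\big].
$$

We also have $P=1+s-v^2(1+s+2s^2)+O(v^4)$ and $\omega=1+v^2/2+O(v^4)$. The right side of (17) equals $\pi/2+(2-\pi/4)v^2+O(v^4)$, which gives $\Psi=\pi/2+2v^2+O(v^4)$. By (18),

$$
\sin^2i_c=1-\omega_-^{-2}+\omega_-^{-2}\cos^2\Psi=v^2\big[1+6v^2-6av^3+O(v^4)\big]. \tag{B2}
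$$

Solving $\sin i_c=\sigma$ gives $v=\sigma[1-3\sigma^2+3a\sigma^3+O(\sigma^4)]$. Substitution in $x=-\lambda/\sigma$ yields (21).

For a general solution we use the stationary multipole expansion [14,15]. In suitable asymptotically Cartesian coordinates, a reflection-symmetric vacuum far field is fixed through order $r^{-3}$ by $M$, $J$ and $M_2$. At this order $M_2$ enters only through the Newtonian potential, and the expansion may be differentiated. The metric therefore differs from Kerr with the same $M$ and $J$ by the potential

$$
-\frac{\mathcal Q\,P_2(\cos\theta)}{r^3},\qquad \mathcal Q=M_2+\frac{J^2}{M},
$$

and by terms of order $r^{-4}$. Here $P_2$ is the Legendre polynomial. The exponentially decaying scalar field affects none of these coefficients.

The additional potential changes the squared orbital speed by $-3\mathcal Q/(2r^3)$. The remaining changes in the initial direction of the aligned ray, and in its deflection, are $O(v^6)$. Since $\sin i_c\simeq v$, they are of relative order $v^5$, and they shift $x$ by $O(rv^5)=O(\sigma^3)$.

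At fixed $\sigma$ the orbital speed must be unchanged to this accuracy. The null radius therefore shifts by

$$
\delta r=-\frac{3\mathcal Q}{2Mr}+O(\sigma^3).
$$

Using $x=-r\,[1+O(v^2)]$ and $r=M\sigma^{-2}[1+O(\sigma^2)]$, we obtain (20). Distant orbits are stable and have $i_c'\sim-\tfrac12M^{1/2}r^{-3/2}<0$. The null is thus nondegenerate, with index $-1$.

## References

[1] R. Narayan et al., Astrophys. J. **912**, 35 (2021), arXiv:2105.01804.

[2] Z. Gelles, E. Himwich, M. D. Johnson and D. C. M. Palumbo, Phys. Rev. D **104**, 044060 (2021), arXiv:2105.09440.

[3] V. O. Deliyski, G. N. Gyulchev, D. D. Doneva, P. G. Nedkova and S. S. Yazadjiev, *Polarized Equatorial Emission around Kerr Black Holes with Synchronized Scalar Hair. I. Direct images*, arXiv:2605.03006.

[4] V. O. Deliyski, T. Angelov, G. N. Gyulchev and S. S. Yazadjiev, *Polarized Equatorial Emission around Kerr Black Holes with Synchronized Scalar Hair. II. Indirect images*, arXiv:2611.13253.

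[5] M. Dovčiak, V. Karas and G. Matt, Mon. Not. R. Astron. Soc. **355**, 1005 (2004).

[6] M. Dovčiak, F. Muleri, R. W. Goosmann, V. Karas and G. Matt, Mon. Not. R. Astron. Soc. **391**, 32 (2008).

[7] V. Loktev, A. Veledina and J. Poutanen, Astron. Astrophys. **660**, A25 (2022), arXiv:2109.04827.

[8] F. H. Vincent, M. Wielgus, N. Aimar, T. Paumard and G. Perrin, Astron. Astrophys. **684**, A194 (2024).

[9] A. Veledina and M. Pélissier, *Analytical ray-tracing of synchrotron emission around accreting black holes*, arXiv:2412.08359.

[10] C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. **112**, 221101 (2014).

[11] C. Herdeiro and E. Radu, Class. Quantum Grav. **32**, 144001 (2015), arXiv:1501.04319.

[12] C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. **119**, 261101 (2017), arXiv:1706.06597.

[13] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).

[14] K. S. Thorne, Rev. Mod. Phys. **52**, 299 (1980).

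[15] W. Simon and R. Beig, J. Math. Phys. **24**, 1163 (1983).
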